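\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vm}{v_{\min}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Heavy Traffic Queue Length Formula\\
for a Switch with Markovian Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mou and Maguluri found the heavy-traffic limit of the scaled mean total queue
length in an input queued switch with MaxWeight scheduling and Markovian
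arrivals. We give a short proof of their theorem that uses only one-step drifts.
We shift the queue lengths by the solution of a Poisson equation, and obtain one
drift inequality from the dual of the assignment problem. Squaring the resulting
bound on a squared distance gives stability, finite moments and state space
collapse. The formula then follows from a quadratic identity, with an explicit
error of order $\epsilon^{2/3}$ at load $1-\epsilon$. No time windows,
exponential moment bounds or polar cones are needed.
\end{abstract}

\section{Introduction}

The input queued switch is a standard model of a router and of a data center
network. It consists of an $N\times N$ array of queues, and in each time slot it
serves the queues along one permutation. The MaxWeight algorithm \cite{TE} picks
the permutation with the largest backlog, and it achieves the maximum throughput
\cite{MMAW}. Its delay is harder to analyze. When every port is nearly saturated,
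the queue lengths concentrate near a cone of dimension $2N-1$, so the switch does
not reduce to a single queue.

Maguluri and Srikant \cite{MS} nevertheless found the exact heavy-traffic mean of
the total queue length under i.i.d.\ arrivals. Mou and Maguluri \cite{MM}
extended the formula to bursty traffic driven by a finite Markov chain. In that
setting the queue lengths are correlated with the coming arrivals. They handle
this by running each stage of the argument of \cite{MS} over a window of time in
which the chain mixes. The purpose of this paper is to show that the windows, and
several of the stages themselves, can be removed.

\subsection{Main contributions}

We prove the main theorem of \cite{MM}, including the existence of the steady
state, with no additional hypothesis. It appears below as
Theorem~\ref{thm:main}. The statement restores a factor $N/2$ that is missing
from the displayed formula in the arXiv version of \cite{MM}; see the remark
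after the theorem. Beyond basic Markov chain theory, we quote only Foster's
criterion and Egerv\'ary's duality theorem for the assignment problem.

The proof in \cite{MM} has four stages. Stability is proved with a window of
order $1/\epsilon$. Finiteness of moments comes from a multi-step version of
Hajek's exponential bound \cite{Hajek}. State space collapse uses that bound
again, with a second window, the polar cone, and separate drift estimates for the
queue vector and for its projection on the cone. The mean is computed with a
third window, of order $1/\sqrt\epsilon$, which balances two kinds of error.

Two observations shorten this argument.
\begin{enumerate}
\item \emph{The first three stages are a single estimate.} Assignment duality
gives an inequality, \eqref{eq:key}, for the motion of the queues relative to
\emph{every} point $y$ of the cone. The choice $y=0$ gives stability and finite
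moments. The choice of the nearest point gives state space collapse. Since $y$ is
held fixed during the slot, we never study how a projection on the cone moves.
In both cases the moment bound follows by squaring (Lemma~\ref{lem:moment}).
This also shortens the proof for i.i.d.\ arrivals.
\item \emph{One bounded shift replaces all three windows.} Adding the solution of
the Poisson equation to the queue vector turns the arrival noise into a
martingale difference. The shift changes the duality inequality only by a
constant, and the variance of the martingale difference is exactly the quantity
in the formula.
\end{enumerate}
As by-products, summable mixing rates suffice in place of geometric ones, and the
$O(\epsilon^{1/2})$ error of \cite{MM} becomes an explicit $O(\epsilon^{2/3})$
error. We do not try to optimize this rate.

\subsection{Related literature}

The drift method is due to Eryilmaz and Srikant \cite{ES}. It was developed for
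the switch in \cite{MS,MBS}, and for the generalized switch in \cite{HLM}, with
arrivals that are independent over time. From \cite{MS} we take the cone, the
idea of controlling the distance to it, and the use of H\"older's inequality on
the unused service. Our Lemma~\ref{lem:dual} is a form of the estimate that they
derive from their Claim~2, with a different proof. The quadratic test function in
our last step is that of Maguluri, Burle and Srikant \cite{MBS}.

The martingale decomposition given by the Poisson equation is classical
\cite{Gordin}, \cite[Section~17.4]{MT}. Falin and Falin \cite{FF} used the
Poisson equation for a single queue in heavy traffic. The closest precedent for
our shift is the work of Grosof, Hong and Harchol-Balter \cite{GHH}. They make
the same shift in the drift method for a single server, and point out that it is
simpler than the method of \cite{MM}. Hurtado-Lange and Grosof \cite{HLG} combine
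the Poisson equation with transforms to study join-the-shortest-queue; see also
\cite{VJHM}. Their collapse is to a line, and they prove it under a load
condition imposed in every state of the modulating chain. Here the collapse is
multidimensional and there is no state-by-state load condition. In \cite{MM} the
Poisson equation appears only as another way of writing the variance. We know of
no earlier proof of the switch theorem other than that of \cite{MM}.

Comparing the next iterate with the point nearest to the current one is the
standard first step in the analysis of subgradient methods \cite{Polyak}. Related
views of MaxWeight are used by Huang and Neely \cite{HN}, and by Sharifnassab,
Tsitsiklis and Golestani \cite{STG}, who prove state space collapse for
non-i.i.d.\ arrivals. Moment bounds from polynomial test functions are also
standard \cite[Chapter~14]{MT}, and Wang and Maguluri \cite{WM} use them for
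state space collapse in load balancing. Thus the tools are known, and our
contribution is the short route through them.

\subsection{Notation}

We identify $N\times N$ matrices with vectors in $\mathbb{R}^{N^2}$, with inner
product $\ip{x}{y}=\sum_{ij}x_{ij}y_{ij}$ and Euclidean norm $\norm{x}$.
Inequalities between matrices are entrywise, and $\one$ is the all-ones matrix.
The distance from $x$ to a set $\cD$ is $d(x,\cD)$. Time is written as a
subscript, and an overline marks a steady-state random variable.

Section~\ref{sec:prelim} proves two general lemmas. Section~\ref{sec:single}
illustrates them on one queue and is not needed later. Section~\ref{sec:switch}
treats the switch, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moment bounds from a one-step drift condition}

We use Foster's criterion \cite[Chapter~11]{MT} in the following form. An
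irreducible chain on a countable state space is positive recurrent if some
nonnegative function has finite one-step drift at every state, and drift at most
a negative constant outside a finite set.

\begin{lemma}\label{lem:moment}
Let $\{W_t\}$ be an irreducible aperiodic Markov chain on a countable state
space, and let $Z_t\in\mathbb{R}^n$ be a fixed function of $W_t$. Let $Y_t$ be
the point nearest to $Z_t$ in a nonempty closed convex set $\cD$, and put
$D_t=\norm{Z_t-Y_t}$. Suppose that $0<\delta\le B$ and that, from every state,
\begin{equation}\label{eq:hyp}
\norm{Z_{t+1}-Z_t}\le B,\qquad
E\bigl[\ip{Z_t-Y_t}{Z_{t+1}-Z_t}\mid W_t\bigr]\le B^2-\delta D_t .
\end{equation}
\begin{enumerate}
\item[(a)] If, for each $r$, only finitely many states have $D_t\le r$, then the
chain is positive recurrent.
\item[(b)] If the chain is positive recurrent, then
$E[\overline D^{\,3}]^{1/3}\le 8B^2/\delta$.
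\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y_t\in\cD$,
\[
D_{t+1}^2\le\norm{Z_{t+1}-Y_t}^2\le D_t^2+\xi,
\qquad\text{where }\xi=2\ip{Z_t-Y_t}{Z_{t+1}-Z_t}+B^2 .
\]
By \eqref{eq:hyp}, $E[\xi\mid W_t]\le 3B^2-2\delta D_t$ and
$\xi^2\le 8B^2D_t^2+2B^4$. Squaring therefore gives
\begin{equation}\label{eq:quartic}
E[D_{t+1}^4-D_t^4\mid W_t]
\le-4\delta D_t^3+14B^2D_t^2+2B^4
\le\delta\bigl[(8B^2/\delta)^3-D_t^3\bigr].
\end{equation}
For the last step, note that $14B^2D_t^2$ is at most $3\delta D_t^3$ if
$D_t\ge5B^2/\delta$ and at most $350B^6/\delta^2$ otherwise, and that
$2B^4\le2B^6/\delta^2$.

Part (a) follows from \eqref{eq:quartic} and Foster's criterion. For (b), start
from a fixed state and sum \eqref{eq:quartic} over $t<T$ to get
\[
\frac1T\sum_{t<T}E[D_t^3]\le(8B^2/\delta)^3+\frac{D_0^4}{\delta T}.
\]
The law of $W_t$ converges to the stationary law, so Fatou's lemma gives (b).
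\end{proof}

\subsection{The Poisson equation for finite-state Markov chains}
\label{sec:poisson}

Let $\{X_t\}$ be an irreducible aperiodic Markov chain on a finite set $\Omega$,
and let $A_t=f(X_t)\in\mathbb{R}^n$ have stationary mean $\lambda$. Write
$a_t=A_t-\lambda$, and let the numbers $\beta_t$ satisfy
\begin{equation}\label{eq:mix}
\norm{E[a_t\mid X_0=x]}\le\beta_t\quad(x\in\Omega,\ t\ge0),
\qquad H:=\sum_{t\ge0}\beta_t<\infty .
\end{equation}
For the stationary chain, define the autocovariance and effective covariance
matrices
\begin{equation}\label{eq:Sigma}
\Gamma(t)=E[a_ta_0^{\top}],\qquad \Sigma=\Gamma(0)+2\sum_{t\ge1}\Gamma(t).
\end{equation}
Conditioning on $X_0$ shows that each entry of $\Gamma(t)$ is at most
$\beta_0\beta_t$ in absolute value.

\begin{lemma}\label{lem:poisson}
Let $h(x)=\sum_{t\ge0}E[a_t\mid X_0=x]$ and $M_t=a_t+h(X_{t+1})-h(X_t)$. Then
\[
\norm{h(x)}\le H,\qquad\norm{M_t}\le2H,\qquad E[M_t\mid X_t]=0 .
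\]
In steady state, $E[h(X_t)]=0$, and $E\norm{\Pi M_t}^2=\tr(\Pi\Sigma)$ for every
orthogonal projection $\Pi$.
\end{lemma}

\begin{proof}
The $t$-th term of $h$ has norm at most $\beta_t$ and stationary mean zero.
Separating the term $t=0$ gives the Poisson equation
$E[h(X_{t+1})\mid X_t]=h(X_t)-a_t$. Hence
$M_t=h(X_{t+1})-E[h(X_{t+1})\mid X_t]$, and only the last assertion remains. By
orthogonality and stationarity,
\[
E\norm{\Pi M_0}^2=E\norm{\Pi h(X_1)}^2-E\norm{\Pi(h(X_0)-a_0)}^2
=2E\ip{\Pi a_0}{h(X_0)}-\tr(\Pi\Gamma(0)).
\]
Finally, $E\ip{\Pi a_0}{h(X_0)}=\sum_{t\ge0}E\ip{\Pi a_0}{a_t}
=\sum_{t\ge0}\tr(\Pi\Gamma(t))$.
\end{proof}

\section{Single Server Queue}\label{sec:single}

We first show the method on the $1\times1$ switch. The computation is a
discrete-time version of the one in \cite{GHH}. Let $A_t=f(X_t)$ take nonnegative
integer values, with mean $1-\epsilon$, and let
$Q_{t+1}=(Q_t+A_t-1)^+=Q_t+A_t-1+U_t$. Then $U_t\in\{0,1\}$ and $Q_tU_t=0$.
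Assume that $(Q_t,X_t)$ is irreducible and aperiodic. The shifted queue
$Z_t=Q_t+h(X_t)$ satisfies
\[
Z_{t+1}=Z_t+(U_t-\epsilon)+M_t,\qquad
Z_t(U_t-\epsilon)=h(X_t)U_t-\epsilon Z_t\le3H-\epsilon|Z_t| .
\]
Lemma~\ref{lem:moment}, with $\cD=\{0\}$, $\delta=\epsilon$ and $B=2H+2$, gives
positive recurrence and a finite third moment. In steady state, the zero drift of
$Z_t$ gives $E[U_t]=\epsilon$, and the zero drift of $Z_t^2$ gives
\begin{equation}\label{eq:single}
\epsilon E[\overline Q]-\frac{\Sigma}{2}
=E[Z_tU_t]+\frac{\epsilon(1-\epsilon)}{2}.
\end{equation}
The right side is $O(\epsilon)$ because $|Z_t|\le H$ whenever service is unused.
For the switch, state space collapse takes the place of this last fact.

\section{Input Queued Switch}\label{sec:switch}

\subsection{Mathematical model of a switch}\label{sec:model}

Fix an $N\times N$ matrix $v$ whose row and column sums all equal $1$, with
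$\vm=\min_{ij}v_{ij}>0$. There is one system for each $\epsilon\in(0,1)$. Its
arrival matrix $A_t=f(X_t)$ has nonnegative integer entries and is driven by an
exogenous chain as in Section~\ref{sec:poisson}, with mean
$\lambda=(1-\epsilon)v$. We write $\Gamma^{(\epsilon)}(t)$ and
$\Sigma^{(\epsilon)}$ for its matrices \eqref{eq:Sigma}, and usually leave other
dependence on $\epsilon$ implicit. We assume the following.
\begin{enumerate}
\item[(A1)] The bound \eqref{eq:mix} holds with a sequence $\{\beta_t\}$ that
does not depend on $\epsilon$.
\item[(A2)] For every $t$, each entry $\Gamma^{(\epsilon)}_{ij,kl}(t)$ has a
limit $\gamma_{ij,kl}(t)$ as $\epsilon\to0$.
\end{enumerate}
Since $|\Gamma^{(\epsilon)}_{ij,kl}(t)|\le\beta_0\beta_t$, dominated convergence
gives
\begin{equation}\label{eq:sigma}
\lim_{\epsilon\to0}\Sigma^{(\epsilon)}_{ij,kl}
=\sigma^2_{ij,kl}:=\gamma_{ij,kl}(0)+2\sum_{t\ge1}\gamma_{ij,kl}(t).
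\end{equation}

\begin{remark}
Assumption (A2) is made in \cite{MM}. That paper also takes arrivals bounded by
$A_{\max}$ and assumes geometric mixing uniformly in $\epsilon$, which it uses in
the form $|E[(a_t)_{ij}\mid X_0=x]|\le2A_{\max}C_{\max}\alpha_{\max}^t$ with
$\alpha_{\max}<1$. This gives (A1) with
$\beta_t=2NA_{\max}\max(1,C_{\max})\,\alpha_{\max}^t$.
\end{remark}

In slot $t$ the switch chooses a permutation matrix $S_t$, and the matrix of
integer queue lengths evolves by
\[
Q_{t+1}=(Q_t+A_t-S_t)^+=Q_t+A_t-S_t+U_t .
\]
The unused service $U_t$ equals $1$ at each scheduled queue that is empty and has
no arrival, and equals $0$ elsewhere. Therefore
\begin{equation}\label{eq:U}
0\le U_t\le S_t,\qquad\ip{Q_t}{U_t}=0,\qquad\norm{U_t}^2=\ip{U_t}{\one}.
\end{equation}

\subsection{MaxWeight algorithm}

MaxWeight chooses $S_t$ to maximize $\ip{Q_t}{s}$ over permutation matrices $s$,
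with ties resolved uniformly at random. Then $W_t=(Q_t,X_t)$ is a Markov chain.
As in \cite{MM}, it is assumed to be irreducible and aperiodic.

\subsubsection{Some geometric observations}

Define the subspace and the closed convex cone
\[
\cL=\{p:\ p_{ij}=w_i+\tilde w_j\text{ for some }w,\tilde w\in\mathbb{R}^N\},
\qquad\cK=\{p\in\cL:\ p\ge0\}.
\]
For $p\in\cL$, both $\ip{p}{v}$ and $\ip{p}{S_t}$ equal
$\sum_iw_i+\sum_j\tilde w_j$. The orthogonal projection on $\cL$ is
\begin{equation}\label{eq:Pi}
(\Pi x)_{ij}=\frac1N\sum_{j'}x_{ij'}+\frac1N\sum_{i'}x_{i'j}
-\frac1{N^2}\sum_{i'j'}x_{i'j'},
\end{equation}
because this matrix lies in $\cL$ and has the same row and column sums as $x$.

Egerv\'ary's theorem \cite{Eg}, \cite[Chapter~17]{Sch} states that for every
nonnegative integer matrix $q$ there are numbers $w_i,\tilde w_j$ such that
$w_i+\tilde w_j\ge q_{ij}$ for all $i,j$ and
$\sum_iw_i+\sum_j\tilde w_j=\max_s\ip{q}{s}$, where $s$ ranges over permutation
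matrices. It is the dual form of the Birkhoff--von Neumann description of the
capacity region used in \cite{MS,MM}.

\begin{lemma}\label{lem:dual}
For every $y\in\cK$, we have $\ip{Q_t-y}{v-S_t+U_t}\le-\vm\,d(Q_t,\cK)$.
\end{lemma}

\begin{proof}
Egerv\'ary's theorem gives $p\in\cL$ with $p\ge Q_t$ and
$\ip{p}{v}=\ip{Q_t}{S_t}$. In particular $p\in\cK$. Since $\ip{y}{v-S_t}=0$ and
$\ip{Q_t-y}{U_t}=-\ip{y}{U_t}\le0$, the left side is at most
\[
\ip{Q_t}{v-S_t}=-\ip{p-Q_t}{v}\le-\vm\norm{p-Q_t}\le-\vm\,d(Q_t,\cK).\qedhere
\]
\end{proof}

\subsubsection{The shifted queue lengths}

Take $h$ and $M_t$ from Lemma~\ref{lem:poisson}, and put $Z_t=Q_t+h(X_t)$. Then
\begin{equation}\label{eq:Z}
Z_{t+1}=Z_t+G_t+M_t,\qquad\text{where }G_t=(1-\epsilon)v-S_t+U_t .
\end{equation}
Both $Z_t$ and $G_t$ are determined by $(W_t,S_t)$, and $E[M_t\mid W_t,S_t]=0$
because $\{X_t\}$ is exogenous. The matrices $v$ and $S_t-U_t$ have norm at most
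$\sqrt N$, so
\[
\norm{Z_{t+1}-Z_t}\le B:=2H+2\sqrt N .
\]
The constant $B$ does not depend on $\epsilon$, and $B^2\ge16H\sqrt N$.

Replacing $Q_t$ by $Z_t$ in Lemma~\ref{lem:dual} changes the left side by at most
$2H\sqrt N$ and the right side by at most $H$. Hence, in every state and for
every $y\in\cK$,
\begin{equation}\label{eq:key}
E\bigl[\ip{Z_t-y}{Z_{t+1}-Z_t}\mid W_t\bigr]
\le3H\sqrt N-\vm\,d(Z_t,\cK)-\epsilon\ip{Z_t-y}{v}.
\end{equation}
The next two propositions come from two choices of $y$.

\subsection{Stability}

\begin{proposition}\label{prop:stable}
For every $\epsilon\in(0,1)$, the chain $\{W_t\}$ is positive recurrent and
$E\norm{\overline Z}^3<\infty$.
\end{proposition}

\begin{proof}
Take $y=0$. We have
$\ip{Z_t}{v}\ge\vm\norm{Q_t}-H\sqrt N\ge\vm\norm{Z_t}-2H\sqrt N$, so the right
side of \eqref{eq:key} is at most $B^2-\epsilon\vm\norm{Z_t}$. For each $r$, only
finitely many states have $\norm{Z_t}\le r$. Apply Lemma~\ref{lem:moment} with
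$\cD=\{0\}$ and $\delta=\epsilon\vm$.
\end{proof}

\subsection{Heavy-traffic analysis}

\subsubsection{State space collapse}

\begin{proposition}\label{prop:ssc}
If $\epsilon\le\vm/(2\norm v)$, then
$E[d(\overline Z,\cK)^3]^{1/3}\le16B^2/\vm$.
\end{proposition}

\begin{proof}
Take $y$ to be the point of $\cK$ nearest to $Z_t$. Then
$\epsilon|\ip{Z_t-y}{v}|\le\frac12\vm\,d(Z_t,\cK)$, so the right side of
\eqref{eq:key} is at most $B^2-\frac12\vm\,d(Z_t,\cK)$. Apply
Lemma~\ref{lem:moment}(b) with $\cD=\cK$ and $\delta=\vm/2$.
\end{proof}

\subsubsection{Asymptotically tight upper and lower bounds}

\begin{theorem}\label{thm:main}
For the switches of Section~\ref{sec:model} under MaxWeight, and for
$0<\epsilon\le\vm/(2\norm v)$,
\begin{equation}\label{eq:bound}
\Bigl|\,\epsilon E\Bigl[\sum_{ij}\overline Q^{(\epsilon)}_{ij}\Bigr]
-\frac N2\tr\bigl(\Pi\Sigma^{(\epsilon)}\bigr)\Bigr|
\le\frac{17NB^2}{\vm}\,(N\epsilon)^{2/3}.
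\end{equation}
Consequently,
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\epsilon E\Bigl[\sum_{ij}\overline Q^{(\epsilon)}_{ij}\Bigr]
=\frac N2\sum_{ij}\Bigl(\frac1N\sum_{j'}\sigma^2_{ij,ij'}
+\frac1N\sum_{i'}\sigma^2_{ij,i'j}
-\frac1{N^2}\sum_{i'j'}\sigma^2_{ij,i'j'}\Bigr).
\end{equation}
\end{theorem}

The two special cases considered in \cite{MM} follow by substitution.

\begin{corollary}\label{cor:indep}
If the arrival processes of different queues are independent, the limit
\eqref{eq:limit} equals $\bigl(1-\frac1{2N}\bigr)\sum_{ij}\sigma^2_{ij,ij}$.
\end{corollary}

\begin{corollary}
If the arrival matrices are i.i.d.\ over time, as in \cite{HLM}, then
\eqref{eq:limit} holds with $\sigma^2_{ij,kl}=\gamma_{ij,kl}(0)$.
\end{corollary}

\begin{remark}
Theorem~2 in the arXiv version of \cite{MM} displays \eqref{eq:limit} without the
factor $N/2$. The factor is dropped in the last step of the proof there: the
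upper and lower bounds just before it have leading term
$\frac2N\epsilon E[\sum_{ij}\overline Q_{ij}]$ on the left. Corollary~1 of
\cite{MM} includes the factor and agrees with Corollary~\ref{cor:indep}. The case
$N=1$ in \eqref{eq:single} also shows that it is needed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in steady state and omit the index $t$. By
Proposition~\ref{prop:stable}, both $Z$ and $\norm{\Pi Z}^2$ are integrable, so
both have zero mean drift.

All row and column sums of $(1-\epsilon)v-S$ equal $-\epsilon$. By \eqref{eq:Pi},
\begin{equation}\label{eq:PiG}
\Pi G=\Pi U-\frac\epsilon N\one .
\end{equation}
The zero drift of $Z$ says that $E[G]=0$. Thus $E\ip{U}{\one}=N\epsilon$, and
$\Pi G$ is $\Pi U$ minus its mean. With \eqref{eq:U}, this gives
\begin{equation}\label{eq:EU}
E\norm{\Pi G}^2\le E\norm U^2=N\epsilon .
\end{equation}

Next we expand the drift of $\norm{\Pi Z}^2$ using \eqref{eq:Z}. The cross terms
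with $M$ have mean zero, so
\[
0=2E\ip{Z}{\Pi G}+E\norm{\Pi G}^2+E\norm{\Pi M}^2 .
\]
By Lemma~\ref{lem:poisson}, $E[Z]=E[Q]$ and
$E\norm{\Pi M}^2=\tr(\Pi\Sigma^{(\epsilon)})$. Substituting \eqref{eq:PiG}, we
obtain the exact identity
\begin{equation}\label{eq:identity}
\epsilon E\ip{Q}{\one}-\frac N2\tr\bigl(\Pi\Sigma^{(\epsilon)}\bigr)
=N\,E\ip{\Pi Z}{U}+\frac N2E\norm{\Pi G}^2 .
\end{equation}

It remains to bound $E\ip{\Pi Z}{U}$. Since $\ip{Q}{U}=0$ and $\cK\subseteq\cL$,
\[
|\ip{\Pi Z}{U}|=|\ip{h(X)-(Z-\Pi Z)}{U}|\le\bigl(H+d(Z,\cK)\bigr)\norm U .
\]
Also $\norm U^{3/2}\le\norm U^2$, because $\norm U^2$ is an integer. H\"older's
inequality with exponents $3$ and $3/2$, Proposition~\ref{prop:ssc} and
\eqref{eq:EU} now give
\[
E|\ip{\Pi Z}{U}|\le\Bigl(H+\frac{16B^2}{\vm}\Bigr)(N\epsilon)^{2/3}.
\]
We have $N\epsilon\le1$ because $\norm v\ge N\vm$, so the last term of
\eqref{eq:identity} is at most $\frac N2(N\epsilon)^{2/3}$. Since
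$H+\frac12\le B^2/\vm$, this proves \eqref{eq:bound}. Letting $\epsilon\to0$ and
using \eqref{eq:sigma} and \eqref{eq:Pi} gives \eqref{eq:limit}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The theorem of Mou and Maguluri follows from the inequality \eqref{eq:key} and
the identity \eqref{eq:identity}, each of which concerns a single time slot.
Dependence in the arrivals is handled entirely by Lemma~\ref{lem:poisson}, and
the maximality of the schedule is used only in Lemma~\ref{lem:dual}. A natural
next step, which we have not carried out, is to apply the same argument to
incompletely saturated and generalized switches \cite{MBS,HLM} with Markovian
arrivals. This would require an analogue of Lemma~\ref{lem:dual} for those
systems.

\end{document}
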